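\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LT}{\lambda\mathcal{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hp}{\mathcal{H}^{+}}
\newcommand{\red}{\longrightarrow^{*}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Eq}{Eq}

\begin{document}

\title[The Lattice of $\lambda$-Theories]{The Lattice of $\lambda$-Theories Satisfies No Nontrivial Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

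\begin{abstract}
The equational extensions of the untyped $\lambda$-calculus, called $\lambda$-theories, form a complete lattice under inclusion. It is known that this lattice is not modular, and that each nontrivial lattice identity fails in it once enough constants are added to the calculus. A.~Salibra conjectured that no nontrivial identity holds for the pure calculus either. We prove the conjecture by determining the intervals of the lattice. They are exactly the algebraic lattices with at most countably many compact elements, and all of them occur below any $\lambda$-theory other than $\lambda\beta$. We also show that no nontrivial identity holds in the lattice of theories closed under the $\omega$-rule.
\end{abstract}

\maketitle

\section*{Introduction}

A $\lambda$-theory is a congruence on untyped $\lambda$-terms which contains $\beta$-conversion. The $\lambda$-theories form a complete lattice $\LT$ under inclusion, with least element $\lambda\beta$. It is natural to ask which laws this lattice obeys, and which lattices occur in it.

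Visser \cite{Vi} showed that every countable partial order embeds in $\LT$, and that there is a continuum of theories between any two r.e.\ theories $\cS\subsetneq\cT$. These results concern the order, and do not control meets and joins. Salibra \cite{Sal} proved that $\LT$ is not modular. He conjectured that $\LT$ satisfies no \emph{nontrivial} lattice identity, that is, none beyond those which hold in all lattices (see \cite{LS} and the survey \cite{MS10}).

The closest result is due to Lusin and Salibra \cite{LS}: every nontrivial identity fails if the language of the $\lambda$-calculus is enriched with a suitable finite number of constants. For the pure calculus, the known structure results mostly exhibit laws. The lattice $\LT$ satisfies nontrivial quasi-identities involving its top element \cite{LS}. Berline and Salibra \cite{BS} found an infinite distributive interval in it, and Manzonetto and Salibra \cite{MS08} showed that every finite Boolean lattice is one of its intervals.

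Here we prove Salibra's conjecture. It follows from a description of all the intervals of $\LT$ (Theorem \ref{main}):
\begin{quote}
\emph{A lattice is isomorphic to an interval of $\LT$ if and only if it is algebraic and has at most countably many compact elements. The interval can be chosen below any given $\lambda$-theory other than $\lambda\beta$.}
\end{quote}
The first assertion is the analogue for the $\lambda$-calculus of Je\v{z}ek's theorem on intervals in lattices of varieties \cite{Je}. The theorem also holds over $\lambda\beta\eta$. So all these lattices occur between $\lambda\beta$ and $\lambda\beta\eta$, and again between $\lambda\beta\eta$ and the theory $\lambda\omega$ generated by the $\omega$-rule. We deduce that the first order theory of $\LT$ is as complex as second order arithmetic. Finally, we prove that the lattice of theories closed under the $\omega$-rule satisfies no nontrivial identity either (Theorem \ref{omega}).

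Our method comes from the proof by Intrigila and Statman \cite{IS} that $\lambda\omega$ is $\mathbf{\Pi^1_1}$-complete.

\subsection*{Remarks on the Plan of the Proof}
The idea of \cite{IS} is to design terms of order zero whose equality expresses a prescribed condition, and then to exclude unintended equalities by putting proofs in a normal form and following the traces of subterms. One of the terms used there reduces to itself applied to a fixed argument. It therefore absorbs arguments which are provably equal to the fixed one, and keeps count of the others. In \cite[Section 4]{IS} the parity of this count is the invariant which prevents unintended equalities.

We use a term $G$ of the same kind, and replace the parity by an element of a finitely generated group $\Gamma$. We shall have $G\longrightarrow_\beta GZ_0$, and further arguments $Z_1,\dots,Z_k$ will stand for generators of $\Gamma$. A single equation $P=Q$, given in advance, will imply that all the terms $GZ_{i_1}\cdots Z_{i_m}$ are equal. Let $\cU$ be the theory generated by equating these terms. Applying them to further arguments amounts to multiplying on the right in $\Gamma$, so one expects theories below $\cU$ which correspond to the subgroups of $\Gamma$.

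Three difficulties have to be met.
\begin{enumerate}[$\bullet$]
\item A closed term, unlike a constant, can be produced by its context. We must show that contexts induce no maps on $\Gamma$ except right multiplications and constant maps.
\item The terms $P$ and $Q$ are arbitrary and may generate copies of $G$. We must keep $\cU$ from identifying the arguments $Z_i$.
\item To obtain an interval, we must account for every equation of $\cU$, and not only for those between the terms $GZ_{i_1}\cdots Z_{i_m}$.
\end{enumerate}

After fixing notation in Section \ref{theories}, we proceed as follows.
\begin{enumerate}[$\bullet$]
\item Section \ref{canonical} gives a normal form for proofs from equations between zero-terms.
\item Section \ref{counting} constructs $G$ and the $Z_i$, and deals with the first two difficulties.
\item Section \ref{subgroups} deals with the third. It shows that the subgroup lattice of $\Gamma$ is an interval of $\LT$, and derives the main theorem from a result of Repnitski\u{\i} and T\r{u}ma on subgroup lattices.
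\item Section \ref{omegasec} treats the theories closed under the $\omega$-rule.
\end{enumerate}

\section{$\lambda$-Theories}\label{theories}

We follow \cite{Ba84}, and use freely the theorems proved there on the Church-Rosser property, standardization and postponement of $\eta$-reductions. Our conventions are these:
\begin{enumerate}[$\bullet$]
\item $\equiv$ is identity of terms up to renaming of bound variables;
\item $D,U,V$ denote possibly open terms, and all other capital letters used for terms denote \emph{closed} terms;
\item if the free variables of $U$ are among $y_1,\dots,y_n$, then $U[\vec A]$ is the result of substituting $A_i$ for $y_i$, for every $i$;
\item $\underline{n}$ is the $n$th Church numeral, $\bI\equiv\lambda x.x$, $\Delta\equiv\lambda x.xx$ and $\Om\equiv\Delta\Delta$.
\end{enumerate}
As in \cite{IS}, it is convenient to consider only equations between closed terms.

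\begin{defi}
A \emph{$\lambda$-theory} $\cT$ is an equivalence relation $=_\cT$ on closed terms which contains $\beta$-conversion, and such that $M=_\cT N$ implies $CM=_\cT CN$ for every $C$.
\end{defi}

This agrees with the usual definition, if an open equation $U=V$ is read as $\lambda\vec x.U=\lambda\vec x.V$. Note that if $A_i=_\cT B_i$ for all $i$, then $U[\vec A]=_\cT U[\vec B]$.

In any lattice, the \emph{interval} $[a,b]$, for $a\le b$, is the sublattice $\{x : a\le x\le b\}$. An element $c$ of a complete lattice is \emph{compact} if, whenever $c$ is below the join of a set, it is below the join of a finite subset. The lattice is \emph{algebraic} if every element is a join of compact elements.

In Sections \ref{theories}--\ref{subgroups}, the letter $R$ stands for one of $\beta$ and $\beta\eta$. We write $\red$ for $R$-reduction, $=_R$ for $R$-conversion and $\lambda R$ for the corresponding theory. Unless otherwise specified, ``reduct'' means $R$-reduct.

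Let $\lambda R+\mathcal{E}$ be the least $\lambda$-theory containing $\lambda R$ and a set $\mathcal{E}$ of closed equations. It contains $M=N$ if and only if there is a chain
\begin{equation}\label{chain}
M=_R U_1[A_1],\quad U_1[B_1]=_R U_2[A_2],\quad\dots,\quad U_t[B_t]=_R N ,
\end{equation}
where, for each $i$, one of $A_i=B_i$ and $B_i=A_i$ belongs to $\mathcal{E}$. For $t=0$ this means $M=_RN$. Indeed, such chains are derivable, and the existence of a chain defines a $\lambda$-theory.

\begin{defi}
A \emph{zero-term} is a closed term which does not reduce, in zero or more steps, to an abstraction.
\end{defi}

Reducts of zero-terms are zero-terms. If $A$ is a zero-term, every reduct of $AN_1\cdots N_m$ has the form $A'N_1'\cdots N_m'$ with $A\red A'$ and $N_j\red N_j'$. In particular $AN_1\cdots N_m$ is a zero-term.

\section{Canonical Proofs}\label{canonical}

We want to replace the chain (\ref{chain}) by a single simultaneous replacement. We start from the familiar fact that zero-terms behave like free variables in a reduction (compare \cite[Section 17.3]{Ba84}).

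\begin{defi}
A \emph{pattern} is a term $D$ in which each of the free variables $z_1,\dots,z_m$ occurs exactly once. Possibly $m=0$. The occurrences of $A_1,\dots,A_m$ in $D[\vec A]$ which come from these variables are said to be \emph{displayed}.
\end{defi}

The displayed occurrences are pairwise disjoint. In the terminology of \cite{IS}, those in the next lemma are the extended traces of the terms $A_i$.

\begin{lem}\label{trace}
Let the free variables of $U$ be among $y_1,\dots,y_n$, let $A_1,\dots,A_n$ be zero-terms, and let $U[\vec A]\red M$. Then there are a pattern $D$, indices $\sigma(1),\dots,\sigma(m)$ and reducts $A'_j$ of $A_{\sigma(j)}$ such that
\[
M\equiv D[A'_1,\dots,A'_m]\qquad\text{and}\qquad U\red D[y_{\sigma(1)},\dots,y_{\sigma(m)}].
\]
In particular $U[\vec B]\red D[\vec B_\sigma]$ for all $\vec B$, where $\vec B_\sigma$ is $B_{\sigma(1)},\dots,B_{\sigma(m)}$.
\end{lem}

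\begin{proof}
By induction on the length of the reduction. For length $0$, give distinct names to the free occurrences of variables in $U$.

Suppose that the statement holds for $M\equiv D[\vec A']$, and contract one more redex. If the redex lies within a displayed $A'_j$, replace $A'_j$ by its reduct. Otherwise the root of the redex is an application or abstraction node of $D$. The function part of a $\beta$-redex is an abstraction, so it is not a displayed term. In an $\eta$-redex $\lambda x.Vx$, neither $Vx$ nor the last $x$ is closed, so neither is a displayed term. In both cases the redex is therefore an instance of a redex of $D$. Contract that redex in $D$, and again give distinct names to the free occurrences of variables.
\end{proof}

\begin{cor}\label{zero}
If $\vec A$ and $\vec B$ consist of zero-terms and $U[\vec A]$ is a zero-term, then $U[\vec B]$ is a zero-term.
\end{cor}

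\begin{proof}
Suppose that $U[\vec B]$ reduces to an abstraction, and write this abstraction as $D[\vec B']$ by Lemma \ref{trace}. The $B'_j$ are zero-terms, so $D$ is not a variable. Hence $D$ is an abstraction, and so is the reduct $D[\vec A_\sigma]$ of $U[\vec A]$. This is a contradiction.
\end{proof}

For the rest of this section, let $\cZ$ be a nonempty set of zero-terms and let
\[
\cT=\lambda R+\{A=B : A,B\in\cZ\}.
\]
Let $\cZ^*$ be the set of all zero-terms which are equal in $\cT$ to the members of $\cZ$. It is closed under reduction.

\begin{defi}
A \emph{canonical proof} of $M=N$ consists of a pattern $D$ and sequences $\vec A,\vec B$ of members of $\cZ^*$ such that
\[
M\red D[\vec A]\qquad\text{and}\qquad N\red D[\vec B].
\]
\end{defi}

\begin{prop}\label{can}
$M=_\cT N$ if and only if $M=N$ has a canonical proof.
\end{prop}

\begin{proof}
The ``if'' part is clear. The relation of having a canonical proof is symmetric, contains the axioms of $\cT$, and is preserved when a term $C$ is applied to both sides. By the Church-Rosser Theorem it contains $=_R$. It remains to show that it is transitive.

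First observe that either side of a canonical proof can be reduced at will. Indeed, if $D[\vec B]\red N'$, then Lemma \ref{trace} gives $N'\equiv D_1[\vec B']$ and $D[\vec A]\red D_1[\vec A_\sigma]$, with all the displayed terms in $\cZ^*$.

Now let $M=N$ and $N=L$ have canonical proofs. By the observation and the Church-Rosser Theorem, we may assume that
\[
M\red D[\vec A],\qquad N\red N'\equiv D[\vec B]\equiv D'[\vec B'],\qquad L\red D'[\vec A'],
\]
with all the displayed terms in $\cZ^*$. In $N'$ we have two families of displayed occurrences. Any two of these occurrences are disjoint or nested. Let $D''$ be the pattern obtained from $N'$ by replacing the maximal ones by distinct variables.

Consider a maximal occurrence, say of $X\in\cZ^*$. It is not strictly inside a displayed $B_i$. So $X\equiv V[\vec B]$, where $V$ is the subterm of $D$ at the same position. At that position $D[\vec A]$ has the closed subterm $V[\vec A]$. This term is equal to $X$ in $\cT$, and is a zero-term by Corollary \ref{zero}. So it belongs to $\cZ^*$. Since every displayed $B_i$ lies within a maximal occurrence, $D[\vec A]$ is an instance of $D''$ by members of $\cZ^*$. By symmetry, so is $D'[\vec A']$. This is a canonical proof of $M=L$.
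\end{proof}

\section{Counting Terms}\label{counting}

In this section and the next, we fix:
\begin{enumerate}[$\bullet$]
\item closed terms $P$ and $Q$ with $P\neq_R Q$;
\item a finitely generated group $\Gamma$, and elements $g_1,\dots,g_k$, with $k\geq1$, which generate it as a monoid. We put $g_0=1$.
\end{enumerate}
The following definition has a parameter, a closed term $S$. For the moment $S$ is arbitrary. It will be chosen in Proposition \ref{choice}.

\begin{defi}\label{terms}\hfill
\begin{enumerate}[(1)]
\item For $0\le i\le k$, let $Z_i\equiv S\,\bI\,X_{i1}\cdots X_{ik}$, where $X_{il}\equiv Q$ if $l=i$, and $X_{il}\equiv P$ otherwise.
\item $G\equiv(\lambda x.xxZ_0)(\lambda x.xxZ_0)$.
\item $\cU=\lambda R+\{GZ_i=G : 1\le i\le k\}$.
\end{enumerate}
\end{defi}

We have $G\longrightarrow_\beta GZ_0$. The equation $P=Q$ implies $Z_i=Z_0$, and hence $GZ_i=G$. Therefore
\begin{equation}\label{below}
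\cU\subseteq\lambda R+\{P=Q\}.
\end{equation}
We first describe the class of $G$ in $\cU$.

\begin{defi}
A \emph{string} is a term
\begin{equation}\label{string}
(\lambda x.xxN)(\lambda x.xxN')N_1\cdots N_m\qquad(m\ge0)
\end{equation}
in which $N,N',N_1,\dots,N_m$ are closed, $N=_\cU N'=_\cU Z_0$, and $N_j=_\cU Z_{i_j}$ for some $i_1,\dots,i_m\in\{0,\dots,k\}$. We say that the string \emph{spells} the word $i_1\cdots i_m$.
\end{defi}

Every string is equal to $G$ in $\cU$. The terms $G$ and $GZ_i$ are strings.

\begin{lem}\label{stringred}
A one step reduct of a string which spells $w$ is a string which spells $w$ or $0w$. In particular, strings are zero-terms.
\end{lem}

\begin{proof}
The two abstractions shown in (\ref{string}) are not $\eta$-redexes, since $N$ and $N'$ are closed. So a redex either lies within one of $N,N',N_1,\dots,N_m$, or is the head redex. Contracting the head redex gives $(\lambda x.xxN')(\lambda x.xxN')NN_1\cdots N_m$.
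\end{proof}

The next lemma says that a context which turns strings into a string uses the word of at most one of them, and can only append letters to it.

\begin{lem}\label{replace}
Let $A_1,\dots,A_n$ be strings, and suppose that $U[\vec A]$ reduces to a string. Then there is a word $w$ for which one of the following holds.
\begin{enumerate}[(a)]
\item For all strings $B_1,\dots,B_n$, the term $U[\vec B]$ reduces to a string which spells $w$.
\item There is an index $i$ such that, for all strings $B_1,\dots,B_n$, if $B_i$ spells $v$ then $U[\vec B]$ reduces to a string which spells $vw$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U[\vec A]$ reduce to the string $M$ shown in (\ref{string}), which spells $i_1\cdots i_m$. By Lemmas \ref{trace} and \ref{stringred}, we have $M\equiv D[\vec A']$, where the $A'_j$ are strings, and $U[\vec B]\red D[\vec B_\sigma]$. Note that $A'_j=_\cU B_{\sigma(j)}$ for every $j$.

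A displayed occurrence is closed and is not an abstraction. So either it lies within one of $N,N',N_1,\dots,N_m$, or it is one of the prefixes
\[
(\lambda x.xxN)(\lambda x.xxN')N_1\cdots N_l\qquad(0\le l\le m).
\]

\emph{First Case.} No displayed occurrence is a prefix. Then $D[\vec B_\sigma]$ results from $M$ by replacing each of $N,N',N_1,\dots,N_m$ by a closed term equal to it in $\cU$. So (a) holds with $w=i_1\cdots i_m$.

\emph{Second Case.} The displayed occurrence of $A'_j$ is the prefix with index $l$. Then $D\equiv z_jD_{l+1}\cdots D_m$, and
\[
D[\vec B_\sigma]\equiv B_{\sigma(j)}\,D_{l+1}[\vec B_\sigma]\cdots D_m[\vec B_\sigma],
\]
where each $D_r[\vec B_\sigma]$ is closed and equal to $N_r$ in $\cU$. So (b) holds with $i=\sigma(j)$ and $w=i_{l+1}\cdots i_m$.
\end{proof}

\begin{cor}\label{class}\hfill
\begin{enumerate}[(1)]
\item $M=_\cU G$ if and only if $M$ reduces to a string.
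\item $M=_\cU N$ if and only if there are a pattern $D$ and sequences of strings $\vec A,\vec B$ with $M\red D[\vec A]$ and $N\red D[\vec B]$.
\end{enumerate}
\end{cor}

\begin{proof}
The ``if'' parts are clear. For (1), consider the set of closed terms which reduce to a string. It contains $G$, and is closed under $=_R$ by Lemma \ref{stringred} and the Church-Rosser Theorem. By Lemma \ref{replace}, it contains $U[G]$ if and only if it contains $U[GZ_i]$. So it contains every term joined to $G$ by a chain (\ref{chain}).

For (2), apply Proposition \ref{can} with $\cZ=\{G,GZ_1,\dots,GZ_k\}$, and use (1) to reduce the displayed terms to strings.
\end{proof}

So far nothing prevents a string from spelling several words. We now choose $S$ so as to exclude this. The term $S$ searches for a proof of $P=Q$ in $\cU$, and makes the axioms of $\cU$ trivial if it finds one. Self-reference of this kind goes back to Visser \cite{Vi}. The representation of divergence by zero-terms is due to Statman (see \cite{Ba92}); we include the case we need.

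\begin{lem}\label{search}
There is a computable sequence of closed terms $S_e$ such that $S_e=_\beta\lambda x_0\ldots x_k.\bI$ if the $e$th Turing machine halts on empty input, and $S_e$ is a zero-term otherwise.
\end{lem}

\begin{proof}
Choose $\mathbf{T}$ so that $\mathbf{T}\,\underline e\,\underline n$ is $\beta$-convertible to $\lambda xy.x$ if machine $e$ halts within $n$ steps, and to $\lambda xy.y$ otherwise. Let $\mathbf{succ}$ represent the successor, let $J\equiv\lambda x_0\ldots x_k.\bI$, and put
\[
Y_e\equiv\lambda vu.\,\mathbf{T}\,\underline e\,u\,J\,(vv(\mathbf{succ}\,u)),\qquad S_e\equiv Y_eY_e\underline 0 .
\]
If the machine halts, then $S_e=_\beta J$.

Suppose that it does not, and let $N$ be $\beta$-convertible to a numeral. Then $\mathbf{T}\,\underline e\,Nxy=_\beta y$. So the head reduction of $\mathbf{T}\,\underline e\,Nxy$ ends in $y$, and no term in it is an abstraction. By substitution, $Y_eY_eN$ head reduces in at least two steps to $Y_eY_e(\mathbf{succ}\,N)$, without passing through an abstraction. Thus the head reduction of $S_e$ never reaches an abstraction. By standardization, no $\beta$-reduct of $S_e$ is an abstraction. An $\eta$-step takes an application to an application, so by postponement the same is true of the $\beta\eta$-reducts.
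\end{proof}

\begin{prop}\label{choice}
The term $S$ can be chosen so that $Z_0,\dots,Z_k$ are pairwise distinct in $\cU$.
\end{prop}

\begin{proof}
Let $\cU_e$ be the theory given by Definition \ref{terms} for $S\equiv S_e$. It is r.e., uniformly in $e$. By the Recursion Theorem there is an $e$ such that machine $e$ halts on empty input if and only if $P=_{\cU_e}Q$. Take $S\equiv S_e$ for this $e$.

If the machine halts, then every $Z_i$ is $\beta$-convertible to $\bI$. So $GZ_i=_\beta GZ_0=_\beta G$, and $\cU=\lambda R$. Then $P=_RQ$, contrary to our assumption. So the machine does not halt. Hence $S$ and all the $Z_i$ are zero-terms, and $P\neq_\cU Q$.

\medskip\noindent\textbf{Claim.} \emph{If $S'$ is a zero-term, no term $S'\,\bI\,M_1\cdots M_l$ is equal to $G$ in $\cU$.}\medskip

Otherwise, by Corollary \ref{class}(1), some reduct $S''\,\bI\,M'_1\cdots M'_l$ is a string (\ref{string}). Since $S''$ is not an abstraction, $\bI$ is one of $N_1,\dots,N_m$. So $\bI=_\cU Z_r$ for some $r$. Apply Corollary \ref{class}(2) to this equation. The term $\bI$ is normal and contains no string, so the pattern is $\bI$ itself, and $Z_r\red\bI$. This is impossible for a zero-term, and the claim is proved.

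Now suppose that $Z_i=_\cU Z_j$ with $i<j$. By Corollary \ref{class}(2), we have $Z_i\red D[\vec A]$ and $Z_j\red D[\vec B]$ for a pattern $D$ and strings $\vec A,\vec B$. Since $S$ is a zero-term,
\[
D[\vec A]\equiv S'\,\bI\,X'_{i1}\cdots X'_{ik},\qquad D[\vec B]\equiv S''\,\bI\,X'_{j1}\cdots X'_{jk},
\]
where primes indicate reducts. By the claim, no prefix $S'\,\bI\,X'_{i1}\cdots X'_{il}$ is a displayed occurrence. So $D\equiv D_0D_1\cdots D_k$, with $D_l[\vec A]\equiv X'_{il}$ and $D_l[\vec B]\equiv X'_{jl}$ for $1\le l\le k$. Taking $l=j$, we get
\[
P\red D_j[\vec A],\qquad D_j[\vec A]=_\cU D_j[\vec B],\qquad Q\red D_j[\vec B].
\]
This contradicts $P\neq_\cU Q$.
\end{proof}

From now on $S$ is chosen in this way. Then each string spells exactly one word.

\begin{defi}
The \emph{value} of a string which spells $i_1\cdots i_m$ is $g_{i_1}\cdots g_{i_m}\in\Gamma$. For $M=_\cU G$, let $\val(M)$ be the value of any string to which $M$ reduces.
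\end{defi}

Since $g_0=1$, Lemma \ref{stringred} shows that reduction preserves the value of a string. So, by the Church-Rosser Theorem, $\val$ is well defined and invariant under $=_R$. We have
\begin{equation}\label{mult}
\val(G)=1,\qquad \val(MZ_i)=\val(M)\,g_i ,
\end{equation}
and therefore $\val$ maps the class of $G$ onto $\Gamma$. Lemma \ref{replace} now takes the following form.

\begin{prop}\label{values}
Suppose that $U[\vec A]=_\cU G$ for some strings $\vec A$. Then there is $g\in\Gamma$ such that one of the following holds.
\begin{enumerate}[(a)]
\item $\val(U[\vec B])=g$ for all strings $\vec B$.
\item There is an index $i$ such that $\val(U[\vec B])=\val(B_i)\,g$ for all strings $\vec B$.\qed
\end{enumerate}
\end{prop}

\section{Subgroup Construction}\label{subgroups}

Let $\Sub(\Gamma)$ be the lattice of subgroups of $\Gamma$. We write $1$ also for the trivial subgroup.

\begin{defi}
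For $H\in\Sub(\Gamma)$, let $M=_HN$ mean that
\begin{enumerate}[$\bullet$]
\item $M=_\cU N$, and
\item $H\val(CM)=H\val(CN)$ for every $C$ such that $CM=_\cU G$.
\end{enumerate}
We denote this relation by $\cT_H$.
\end{defi}

Under the first condition, $CM=_\cU G$ is equivalent to $CN=_\cU G$. So $\cT_H$ is an equivalence relation. It contains $=_R$, because $\val$ is invariant under conversion. If $M=_HN$, then $C'M=_HC'N$, as one sees by using $\lambda x.C(C'x)$ in place of $C$. Thus $\cT_H$ is a $\lambda$-theory, and
\[
\lambda R\subseteq\cT_1\subseteq\cT_H\subseteq\cT_\Gamma=\cU .
\]

\begin{lem}\label{cosets}
Let $M=_\cU G$ and $N=_\cU G$. Then $M=_HN$ if and only if $H\val(M)=H\val(N)$. Consequently, $\cT_H\subseteq\cT_{H'}$ if and only if $H\subseteq H'$.
\end{lem}

\begin{proof}
If $M=_HN$, take $C\equiv\bI$. Conversely, suppose that the cosets are equal. We may assume that $M$ and $N$ are strings. Let $CM=_\cU G$, and apply Proposition \ref{values} to $U\equiv Cy$. The values of $CM$ and $CN$ are either both $g$, or are $\val(M)g$ and $\val(N)g$. In each case they lie in the same right coset of $H$.

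If $H\subseteq H'$, then $\cT_H\subseteq\cT_{H'}$ by definition. The converse holds because, by the first part, $H=\{\val(M) : M=_HG\}$.
\end{proof}

We now show that there are no other theories between $\cT_1$ and $\cU$.

\begin{prop}\label{onto}
If $\cT$ is a $\lambda$-theory with $\cT_1\subseteq\cT\subseteq\cU$, then $\cT=\cT_H$ for some subgroup $H$.
\end{prop}

\begin{proof}
By Lemma \ref{cosets}, terms with the same value are equal in $\cT_1$, and hence in $\cT$. So the restriction of $\cT$ to the $\cU$-class of $G$ induces an equivalence relation $\sim$ on $\Gamma$. By (\ref{mult}), this relation is preserved by right multiplication by each $g_i$, and hence by every element of $\Gamma$. Let $H$ be the class of $1$. Then $g\sim h$ if and only if $gh^{-1}\in H$. In particular $H$ is a subgroup, and
\begin{equation}\label{onclass}
M=_\cT N\quad\Longleftrightarrow\quad H\val(M)=H\val(N)\qquad\text{whenever } M=_\cU N=_\cU G .
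\end{equation}

Suppose that $M=_\cT N$. Then $M=_\cU N$, and $CM=_\cT CN$ for every $C$. So $M=_HN$ by (\ref{onclass}).

Conversely, suppose that $M=_HN$. By Corollary \ref{class}(2), we may assume that $M\equiv D[\vec A]$ and $N\equiv D[\vec B]$, where $D$ is a pattern and $\vec A,\vec B$ are strings. Call an index $i$ \emph{visible} if there are a term $C$ and $g\in\Gamma$ such that, for all strings $\vec X$,
\[
C(D[\vec X])=_\cU G\qquad\text{and}\qquad\val(C(D[\vec X]))=\val(X_i)\,g .
\]
Put $A'_i\equiv B_i$ if $i$ is visible, and $A'_i\equiv A_i$ otherwise. We go from $M$ to $N$ by way of $D[\vec A']$.

\emph{First Step.} Let $i$ be visible, with witnesses $C$ and $g$. From $M=_HN$ we obtain $H\val(A_i)g=H\val(B_i)g$. Cancelling $g$ and using (\ref{onclass}), we get $A_i=_\cT B_i$. Therefore $D[\vec A]=_\cT D[\vec A']$.

\emph{Second Step.} We have $D[\vec A']=_\cU D[\vec B]$. Let $C$ be any term with $C(D[\vec A'])=_\cU G$, and apply Proposition \ref{values} to $U\equiv CD$. In case (a), the terms $C(D[\vec A'])$ and $C(D[\vec B])$ have the same value. In case (b) the index $i$ is visible, so $A'_i\equiv B_i$, and again they have the same value. Thus $D[\vec A']$ and $D[\vec B]$ are equal in $\cT_1$, and hence in $\cT$.

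The two steps give $M=_\cT N$.
\end{proof}

Together with (\ref{below}) and Lemma \ref{cosets}, this proves:

\begin{prop}\label{iso}
The map $H\mapsto\cT_H$ is an isomorphism of $\Sub(\Gamma)$ onto the interval $[\cT_1,\cU]$ of $\LT$. This interval lies between $\lambda R$ and $\lambda R+\{P=Q\}$.\qed
\end{prop}

\subsection{Algebraic Lattices}
T\r{u}ma \cite{Tu} proved that every algebraic lattice is an interval in a subgroup lattice. We need the following countable version.

\begin{thm}[Repnitski\u{\i} and T\r{u}ma \cite{RT}]\label{RT}
Every algebraic lattice with at most countably many compact elements is isomorphic to an interval in the subgroup lattice of a countable locally finite group.\qed
\end{thm}

\begin{thm}[Main Theorem]\label{main}
Let $R$ be $\beta$ or $\beta\eta$, and let $\cT$ be a $\lambda$-theory which properly contains $\lambda R$. For a lattice $\mathcal{L}$, the following are equivalent:
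\begin{enumerate}[(1)]
\item $\mathcal{L}$ is algebraic and has at most countably many compact elements;
\item $\mathcal{L}$ is isomorphic to an interval of $[\lambda R,\cT]$;
\item $\mathcal{L}$ is isomorphic to an interval of $\LT$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). By Theorem \ref{RT}, $\mathcal{L}$ is isomorphic to an interval of $\Sub(\Gamma_0)$ for a countable group $\Gamma_0$. Let $\Gamma$ be the free group on two generators. It has a free subgroup $H$ of countably infinite rank, and $\Gamma_0\cong H/H_0$ for some normal subgroup $H_0$ of $H$. So $\Sub(\Gamma_0)$ is isomorphic to the interval $[H_0,H]$ of $\Sub(\Gamma)$. Choose $P$ and $Q$ with $P=_\cT Q$ and $P\neq_RQ$. Then Proposition \ref{iso} gives (2).

Clearly (2) implies (3). Finally, an interval $[\cS,\cS']$ of $\LT$ is closed under nonempty intersections and directed unions. So it is an algebraic lattice, whose compact elements are the theories generated by $\cS$ and finitely many equations of $\cS'$. There are at most countably many of these. Thus (3) implies (1).
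\end{proof}

The theorem applies to $[\lambda\beta,\lambda\beta\eta]$. It also applies to $[\lambda\beta\eta,\lambda\omega]$, since these two theories are distinct by Plotkin's theorem \cite{Pl}.

\begin{cor}[Salibra's conjecture]\label{conj}
Let $R$ and $\cT$ be as in Theorem \ref{main}. Every countable lattice is isomorphic to a sublattice of $[\lambda R,\cT]$. Hence a universal sentence in the language $\{\wedge,\vee\}$ holds in $[\lambda R,\cT]$ only if it holds in all lattices. In particular $\LT$ satisfies no nontrivial lattice identity, and is neither meet nor join semidistributive.
\end{cor}

\begin{proof}
A countable lattice embeds in the lattice of its ideals, where we count the empty set as an ideal. The latter lattice is algebraic, and its compact elements are the empty set and the principal ideals. So Theorem \ref{main} applies to it. A universal sentence which fails in some lattice fails in a finitely generated, hence countable, sublattice.
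\end{proof}

\begin{rem}
There is no conflict with the quasi-identities of \cite{LS}, which use a constant for the top element. Our embeddings do not preserve that element.

Every nontrivial identity already fails at finitely axiomatizable theories, and so in the lattice of r.e.\ theories. Indeed, let $p$ and $q$ be lattice terms, and let an equation belong to $p(\cS_1,\dots,\cS_n)$ but not to $q(\cS_1,\dots,\cS_n)$. Lattice terms are monotone and preserve directed unions of theories. So the same holds when each $\cS_i$ is replaced by a sufficiently large finitely axiomatizable subtheory.
\end{rem}

\subsection{First Order Properties}
Intervals are definable from their endpoints. This allows us to determine the logical complexity of $\LT$.

\begin{cor}
The first order theory of the lattice $\LT$ is many-one equivalent to true second order arithmetic.
\end{cor}

\begin{proof}
A $\lambda$-theory is coded by a set of numbers satisfying an arithmetical condition. This gives one reduction.

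For the other, associate a graph with each triple $b\le e\le t$ in $\LT$. Its vertices are the elements $p\le t$ which cover $b$ and are not below $e$. Distinct vertices $p,q$ are adjacent if $(p\vee q)\wedge e\neq b$. Call the triple \emph{good} if, for each vertex $p$, some element of $\LT$ is above all the other vertices but not above $p$. These notions are first order. For a good triple, any set of vertices consists exactly of the vertices below its join. So quantifiers over sets of vertices can be replaced by quantifiers over $\LT$. Thus, from a monadic second order sentence $\psi$ about graphs, we can compute a first order sentence $\psi'$ which holds in $\LT$ if and only if $\psi$ holds in the graph of every good triple.

Every countable simple graph, with vertex set $\mathcal{V}$ and edge set $\mathcal{E}$, is the graph of a good triple. To see this, consider the subsets of the disjoint union $\mathcal{V}\cup\mathcal{E}$ which contain an edge whenever they contain both its ends. They form an algebraic lattice with at most countably many compact elements. Identify it with an interval of $\LT$ by Theorem \ref{main}, and take $b=\emptyset$, $e=\mathcal{E}$ and $t=\mathcal{V}\cup\mathcal{E}$. The vertices of the triple are the singletons $\{v\}$ with $v\in\mathcal{V}$, adjacency is the given one, and the sets $t\setminus\{v\}$ show that the triple is good.

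Fix first order formulas which define a copy of $(\NN,+,\cdot)$ on a set of vertices of some countable graph (see \cite[Section 5.5]{Ho}). Given a sentence $\varphi$ of second order arithmetic, let $\psi$ say that if these formulas define a model of the second order Peano axioms, then that model satisfies $\varphi$. If $\varphi$ is true, $\psi$ holds in every graph. If $\varphi$ is false, $\psi$ fails in a countable graph. So $\varphi$ is true if and only if $\psi'$ holds in $\LT$.
\end{proof}

\section{The $\omega$-Rule}\label{omegasec}

A $\lambda$-theory $\cT$ is \emph{closed under the $\omega$-rule} if $M=_\cT N$ holds whenever $MX=_\cT NX$ for all closed $X$. These theories are closed under intersection, so they form a complete lattice $\LT_\omega$. The join of two of them is the least theory closed under the rule which contains both. The least element is $\lambda\omega$, and it contains $\lambda\beta\eta$.

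Proofs with the $\omega$-rule are infinite, and Proposition \ref{can} does not apply to them. We use instead the step by which proofs are normalized in \cite[Section 2]{IS}: the occurrences of a term which come to head position are replaced one at a time, each together with its arguments. In the form needed here, this is also the argument of Milner's context lemma \cite{Mi}.

Let $\Hp$ be Morris's theory, which equates two terms when the same contexts take them to terms having a $\beta$-normal form. We need three facts about it:
\begin{enumerate}[$\bullet$]
\item $\Hp$ is consistent and equates all unsolvable terms (see \cite{IMP});
\item $\Hp$ is closed under the $\omega$-rule (\cite{BMPR}; see \cite{IMP} for a detailed proof);
\item if $M=_{\Hp}N$ and $M$ has a $\beta\eta$-normal form, then $M=_{\beta\eta}N$.
\end{enumerate}
The last fact follows from B\"ohm's Theorem, since a term has a $\beta\eta$-normal form if and only if it has a $\beta$-normal form.

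\begin{defi}
A \emph{process} is an infinite formal application $M_0M_1M_2\cdots$ of closed terms, where $(MN)M_1\cdots$ is identified with $MNM_1\cdots$. Every process can be written uniquely as $AM_1M_2\cdots$ with $A$ an abstraction, say $A\equiv\lambda x.U$.
\begin{enumerate}[$\bullet$]
\item Its \emph{successor} is the process $U[M_1]M_2\cdots$. Its \emph{run} consists of the process itself and its iterated successors.
\item It \emph{signals} $n$ if $A=_{\beta\eta}\Delta$, $M_1=_{\beta\eta}\Delta$ and $M_2=_{\beta\eta}\underline n$.
\item It has \emph{outcome} $n$ if some process in its run signals $n$.
\end{enumerate}
\end{defi}

\begin{lem}\label{outcome}\hfill
\begin{enumerate}[(1)]
\item If $MX_1X_2\cdots$ has outcome $n$, then for every sufficiently large $r$ there is a finite sequence $\vec N$ with $MX_1\cdots X_r=_{\beta\eta}\Om\,\underline n\,\vec N$.
\item A process has at most one outcome.
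\item A process has outcome $n$ if and only if its successor has outcome $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $n$ is signalled after $s$ steps and $r\ge s+2$, the same steps can be performed as $\beta$-reductions of $MX_1\cdots X_r$.

(2) Every $\beta\eta$-reduct of $\Om\,\underline n\,\vec N$ has the form $\Om L\vec N'$ with $L$ a $\beta\eta$-reduct of $\underline n$. Now use (1) and the Church-Rosser Theorem.

(3) It suffices to show that if $AM_1M_2\cdots$ signals $n$, then so does a later process in its run. We have $Ax_1x_2=_{\beta\eta}x_1x_1x_2$. So $Ax_1x_2$ has a $\beta$-normal form, which $\eta$-reduces to $x_1x_1x_2$ and therefore has the form
\[
\lambda x_3\ldots x_r.\,x_1U_1U_2\cdots U_r,\qquad\text{with } r\ge2\text{ and }U_i=_{\beta\eta}x_i .
\]
Hence the head reduction of $Ax_1\cdots x_r$ ends in a term $x_1V_1\cdots V_r$ with $V_i=_{\beta\eta}x_i$. This reduction has at least one step, and passes through no abstraction. Substituting $M_i$ for $x_i$, we see that the run reaches
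\[
M_1\,V_1[\vec M]\,V_2[\vec M]\cdots V_r[\vec M]\,M_{r+1}\cdots
\]
after at least one step. Here $V_1[\vec M]=_{\beta\eta}\Delta$ and $V_2[\vec M]=_{\beta\eta}\underline n$. The term $M_1$ is closed and has a normal form, so its head reduction reaches a first abstraction $A'$, and $A'=_{\beta\eta}\Delta$. The run then reaches $A'\,V_1[\vec M]\,V_2[\vec M]\cdots$, which signals $n$.
\end{proof}

Let $\Eq(\NN)$ be the lattice of equivalence relations on $\NN$, with least element $\bot$ and greatest element $\top$.

\begin{defi}
For $\pi\in\Eq(\NN)$, let $M=_\pi N$ mean that
\begin{enumerate}[$\bullet$]
\item $M=_{\Hp}N$, and
\item for every sequence $X_1,X_2,\dots$, either neither of $MX_1X_2\cdots$ and $NX_1X_2\cdots$ has an outcome, or both have one and the outcomes are related by $\pi$.
\end{enumerate}
We denote this relation by $\cS_\pi$.
\end{defi}

\begin{prop}\label{spi}
$\cS_\pi$ is a $\lambda$-theory closed under the $\omega$-rule.
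\end{prop}

\begin{proof}
By Lemma \ref{outcome}(2), $\cS_\pi$ is an equivalence relation. It is closed under the $\omega$-rule because $\Hp$ is, and because $MX_1X_2\cdots$ is the same process as $(MX_1)X_2\cdots$.

Next we show that $M=_\pi N$ implies $U[M]=_\pi U[N]$. Consider infinite applications $p$ of terms with no free variable other than $y$. By symmetry, the following is enough.

\medskip\noindent\textbf{Claim.} \emph{Let $M=_\pi N$. If the run of $p[M]$ signals $n$ after $s$ steps, then $p[N]$ has an outcome related to $n$ by $\pi$.}\medskip

We argue by induction on $s$. Write $p$ as $V_0V_1V_2\cdots$, where $V_0$ is an abstraction or is $y$.

\emph{First Case.} $V_0$ is an abstraction. Suppose that $s=0$. For $i\le2$, the term $V_i[M]$ has a $\beta\eta$-normal form and is equal to $V_i[N]$ in $\Hp$. So $V_i[M]=_{\beta\eta}V_i[N]$, and $p[N]$ signals $n$. If $s>0$, let $p'$ result from $p$ by contracting $V_0V_1$. The successors of $p[M]$ and $p[N]$ are $p'[M]$ and $p'[N]$, and the induction hypothesis applies to $p'$.

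\emph{Second Case.} $V_0\equiv y$. Let $p^*$ be $MV_1V_2\cdots$. Then $p^*[M]$ is $p[M]$. Since $M$ is closed, $p^*$ falls under the first case, with the same $s$. So $M\,V_1[N]\,V_2[N]\cdots$ has an outcome related to $n$. Since $M=_\pi N$, so does $N\,V_1[N]\,V_2[N]\cdots$, which is $p[N]$. The claim is proved.

It remains to show that $\cS_\pi$ contains $\beta$-conversion. We prove that $U\longrightarrow_\beta V$ implies $U[\vec X]=_\pi V[\vec X]$ for all closed instances, by induction on the depth of the redex. For a redex at the root this follows from Lemma \ref{outcome}(3). For a redex inside one side of an application it follows from the induction hypothesis and the replacement property just proved. Finally, let $U\equiv\lambda x.U'$ and $V\equiv\lambda x.V'$. For every closed $L$, the root case and the induction hypothesis give
\[
U[\vec X]\,L=_\pi U'[\vec X,L]=_\pi V'[\vec X,L]=_\pi V[\vec X]\,L .
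\]
The $\omega$-rule now gives $U[\vec X]=_\pi V[\vec X]$.
\end{proof}

We use the classical fact that $\Eq(\NN)$ satisfies no nontrivial lattice identity. Indeed, every such identity fails in the partition lattice of some finite set \cite{Sac}.

\begin{thm}\label{omega}
The lattice $\Eq(\NN)$ is a homomorphic image of the interval $[\cS_\bot,\cS_\top]$, whether this interval is taken in $\LT_\omega$ or in $\LT$. Hence neither $\LT_\omega$ nor the interval $[\lambda\omega,\Hp]$ of $\LT$ satisfies a nontrivial lattice identity.
\end{thm}

\begin{proof}
The terms $\Om\,\underline n\,\vec N$ are unsolvable, and every process which begins with such a term signals $n$. So, for all finite sequences $\vec M$ and $\vec N$,
\begin{equation}\label{atoms}
\Om\,\underline m\,\vec M=_\pi\Om\,\underline n\,\vec N\quad\Longleftrightarrow\quad(m,n)\in\pi .
\end{equation}
For a $\lambda$-theory $\cT$ with $\cS_\bot\subseteq\cT\subseteq\cS_\top$, put
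\[
\rho(\cT)=\{(m,n) : \Om\,\underline m=_\cT\Om\,\underline n\}.
\]
The map $\rho$ is monotone and preserves intersections. By (\ref{atoms}) we have $\rho(\cS_\pi)=\pi$, so $\rho$ maps each of the two intervals onto $\Eq(\NN)$.

We show that $\cT\subseteq\cS_{\rho(\cT)}$. Let $M=_\cT N$. Since $\cT\subseteq\cS_\top$, we have $M=_{\Hp}N$, and the processes $MX_1X_2\cdots$ and $NX_1X_2\cdots$ either both have an outcome or both have none. Suppose that they have outcomes $m$ and $n$. By Lemma \ref{outcome}(1) and (\ref{atoms}), and because $\cS_\bot$ contains $\lambda\beta\eta$, for large $r$ we have
\[
\Om\,\underline m=_\bot MX_1\cdots X_r=_\cT NX_1\cdots X_r=_\bot\Om\,\underline n .
\]
So $(m,n)\in\rho(\cT)$, as required.

Now let $\cT$ and $\cT'$ be in one of the two intervals, and put $\pi=\rho(\cT)\vee\rho(\cT')$. Both theories are contained in $\cS_\pi$, which is closed under the $\omega$-rule by Proposition \ref{spi}. So their join, in either lattice, is contained in $\cS_\pi$. This gives $\rho(\cT\vee\cT')\subseteq\pi$, and the reverse inclusion holds by monotonicity. Thus $\rho$ is a surjective lattice homomorphism.

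The last assertion follows because $\lambda\omega\subseteq\cS_\bot\subseteq\cS_\top\subseteq\Hp$, and identities pass to sublattices and homomorphic images.
\end{proof}

\begin{rem}
Theorem \ref{omega} determines the identities of $\LT_\omega$, but not its intervals. We leave their characterization open.
\end{rem}

\end{document}
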